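# A short proof of infinite-time blow-up for the three-dimensional energy-critical heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Pino, Musso and Wei used inner–outer gluing to construct positive global solutions of $u_t=\Delta u+u^5$ in $\mathbb R^3$ that grow at the rates predicted by Fila and King. We give an elementary proof of their theorem. It uses a connectedness argument, the energy identity, Gronwall's inequality and the one-dimensional heat kernel. The proof treats all decay rates at once and gives the same kind of result for general monotone tails. A separate final section treats nonradial data and codimension-one stability.

## 1. Introduction

Consider
$$u_t=\Delta u+u^5\quad\text{in }\mathbb R^3\times(0,T).\tag{1}$$
Its positive steady states, the *bubbles*, are the translates of
$$W_m(x)=m\,(m^4/3+|x|^2)^{-1/2},\qquad m>0.$$
The bubble $W_m$ has height $\sqrt3/m$, width $m^2/\sqrt3$ and tail $m/|x|$.

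### Previous results

Fila and King [FK] predicted by matched asymptotics that threshold solutions with $u(x,0)\sim A|x|^{-\gamma}$ grow like $t^{(\gamma-1)/2}$ if $1<\gamma<2$, like $\sqrt t/\log t$ if $\gamma=2$, and like $\sqrt t$ if $\gamma>2$. Quittner [Q] showed that global unbounded threshold solutions exist.

Solutions with the predicted rates were constructed by del Pino, Musso and Wei [DMW, Theorem 1.1], who also treated nonradial perturbations [DMW, Theorem 1.2]. Their proof needs a corrected matched approximation, a linear theory around the bubble, the inversion of a nonlocal operator of Caputo type, and three nested fixed-point arguments. To my knowledge it is the only proof; see the recent overview in [HZ]. The later constructions in dimension four [WZZ] and in bounded domains [AD] also use gluing.

Energy methods classify the dynamics near a bubble in dimensions $n\ge7$ [CMR]. In dimension three, Kim [K] used them to exclude radial bubble trees, but left the law of the remaining scale open.

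### Results

Call $\psi:[0,\infty)\to(0,1]$ a *profile* if it is smooth and nonincreasing, equals $1$ on $[0,2]$, tends to $0$, and has all derivatives of order at least one in $L^2$. Fix a smooth cutoff $0\le\eta\le1$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. For small $\varepsilon>0$ and $\lambda\in[\frac12,2]$, put
$$U_\lambda(x)=\big(\psi+(\lambda-1)\eta\big)(|x|)\,W_\varepsilon(x).$$
Let $P_t$ be the Neumann heat semigroup on $(0,\infty)$, and put
$$V(\cdot,t)=\varepsilon P_t\psi,\qquad M(t)=V(0,t)=\frac{\varepsilon}{\sqrt{\pi t}}\int_0^\infty e^{-r^2/4t}\psi(r)\,dr.\tag{2}$$

**Theorem 1.** *Let $\psi$ be a profile and let $\varepsilon$ be sufficiently small. For some $\lambda$, the solution of (1) with datum $U_\lambda$ is positive, radial and global. With $m(t)=\sqrt3/\|u(t)\|_\infty$, it satisfies:*

*(a) $m(t)/M(t)\to c>0$ as $t\to\infty$, and $c=1$ if $\int_0^\infty\psi=\infty$.*

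*(b) $|u(x,t)/W_{m(t)}(x)-1|\le C(|x|/\sqrt t)^{1/2}$ for all $x$ and all $t\ge2$.*

*(c) $|x|u(x,t)=V(|x|,t)+(c-1)M(t)e^{-|x|^2/4t}+o(M(t))$ as $t\to\infty$, uniformly for $|x|\ge1$.*

This contains the main theorem of [DMW], with the bubble profile for $|x|\ll\sqrt t$ given by (b).

**Corollary 2.** *For all $\gamma>1$ and $A>0$ there is a positive radial global solution with $|x|^\gamma u(x,0)\to A$ as $|x|\to\infty$ and, as $t\to\infty$,*
$$\|u(t)\|_\infty=(1+o(1))\begin{cases}\dfrac{2^{\gamma-1}\sqrt{3\pi}}{A\,\Gamma(1-\gamma/2)}\,t^{(\gamma-1)/2},&1<\gamma<2,\\[2mm] \dfrac{2\sqrt{3\pi}}{A}\,\dfrac{\sqrt t}{\log t},&\gamma=2,\\[2mm] C_0\sqrt t\ \text{ for some }C_0>0,&\gamma>2.\end{cases}$$

*Proof.* Take $\psi=r^{1-\gamma}$ for $r\ge3$, so that $A=\varepsilon$. In the three cases, the integral in (2) is asymptotic to $2^{1-\gamma}\Gamma(1-\gamma/2)t^{1-\gamma/2}$, to $\frac12\log t$, and to $\int\psi$. Apply (a). The scaling $u\mapsto k^{1/2}u(kx,k^2t)$ multiplies $A$ by $k^{1/2-\gamma}$ and preserves the formulas. ∎

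### What is new

The proof is new, and so, to my knowledge, is the extension to general profiles. The idea is to write $r=|x|$ and define
$$m(t)=\frac{\sqrt3}{u(0,t)},\qquad z=m+r(u-W_m).$$
Then $z(0,t)=m(t)$ and $z_r(0,t)=0$ exactly. Moreover, $z$ solves the one-dimensional heat equation up to an error controlled by $\|u_t\|_2$. We choose $\lambda$ so that the energy never drops below that of a bubble, which makes $\|u_t\|_2$ small on average. Hence $z\approx V$ and $m\approx M$.

The radial proof, in Sections 2 and 3, uses no spectral theory, no nonlocal equation and no fixed point beyond local existence. No result of [DMW] is used anywhere.

Several ingredients are borrowed. The Neumann condition is the formal matching condition of [FK, DMW]. Lemma 3 rests on the potential-well idea of [PS], and Lemma 4 follows Nash's argument [N]. Controlling the distance to a bubble by the dissipation is in the spirit of [CMR].

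## 2. Preliminaries

Norms of functions of $x$ are taken on $\mathbb R^3$. Norms of functions of $r$ are taken on $(0,\infty)$ with measure $dr$. We write $\langle t\rangle=1+t$. Constants in $\lesssim$ are independent of $\varepsilon$ and of all time variables.

We use the standard local theory [QS]. Note that $\Delta U_\lambda+U_\lambda^5$ lies in $H^\infty=\bigcap_kH^k$. Data in $U_\lambda+H^\infty$ therefore give a maximal solution with $u-U_\lambda\in C^1([0,T);H^k)$ for all $k$. It depends continuously on the data, and it is unbounded if $T<\infty$. Positivity, radial symmetry and radial monotonicity are preserved. Also,
$$\frac{d}{dt}E(u)=-D^2,\qquad E(u)=\int\Big(\frac{|\nabla u|^2}2-\frac{u^6}6\Big),\qquad D(t)=\|u_t(t)\|_2.$$

Every bubble $W$ has the same energy $E_*$, and $\|\nabla W\|_2^2=\|W\|_6^6=3E_*$. Convexity of $u^6$ and the equation $-\Delta W=W^5$ give
$$e:=E(u)-E_*\le\tfrac12\|\nabla(u-W)\|_2^2.\tag{3}$$

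### Choice of the solution

**Lemma 3.** *For small $\varepsilon$ there is $\lambda$ with $|\lambda-1|\lesssim\varepsilon$ such that the solution with datum $U_\lambda$ satisfies*
$$0\le e(t)\le e(0)\lesssim\varepsilon^2\qquad(0\le t<T).$$

*Proof.* On $|x|\le1$ we have $U_\lambda=\lambda W_\varepsilon$. For both $U_\lambda$ and $W_\varepsilon$, the region $|x|\ge1$ contributes $O(\varepsilon^2)$ to each term of $E$. Hence $\|U_\lambda\|_6^6=3\lambda^6E_*+O(\varepsilon^2)$ and
$$E(U_\lambda)=\tfrac12(3\lambda^2-\lambda^6)E_*+O(\varepsilon^2)\le E_*-(\lambda-1)^2E_*+C\varepsilon^2.\tag{4}$$

Let $I_\pm$ be the set of $\lambda\in[\frac12,2]$ whose solution satisfies, at some time,
$$E(u)<E_*\quad\text{and}\quad\pm(\|u\|_6^6-3E_*)>0.$$
These sets are relatively open, and $\frac12\in I_-$, $2\in I_+$.

Bubbles minimize $\|\nabla u\|_2/\|u\|_6$ [T], so $\|u\|_6^6=3E_*$ implies $E(u)\ge E_*$. Since $E$ is nonincreasing, the sign of $\|u\|_6^6-3E_*$ cannot change once $E<E_*$. Thus $I_+\cap I_-=\emptyset$.

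By connectedness, some $\lambda$ lies in neither set. Its solution has $e\ge0$ on $[0,T)$, and (4) gives the other claims. ∎

### The linear solution

We have $M(0)=\varepsilon$, $M(t)\to0$, and
$$M(t)\le M(s)\lesssim\big(\langle t\rangle/\langle s\rangle\big)^{1/2}M(t)\qquad(0\le s\le t),\tag{5}$$
$$\|V_r\|_1\le M,\qquad\|V_r\|_2\lesssim M\langle t\rangle^{-1/4},\qquad\|V_{rr}\|_2\lesssim M\langle t\rangle^{-3/4}.\tag{6}$$

Indeed, (2) shows that $\sqrt t\,M$ is nondecreasing. The substitution $r=\sqrt t\,\rho$ shows that $M$ decreases to $0$ and is comparable to $\varepsilon$ on $[0,1]$. This gives (5).

Next, $V$ is positive and nonincreasing in $r$, so $V\le M$ and $\|V_r\|_1\le M$. For $t\ge1$, the other bounds in (6) follow from the $L^1\to L^2$ heat estimates applied to $V_r(t/2)$. For $t\le1$ they follow from $\psi',\psi''\in L^2$.

### Two calculus lemmas

Call a function $K\ge0$ on $[0,t_1]$ *admissible* if
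$$\int_t^{t_1}K^2\,ds\lesssim M(t)^2\langle t\rangle^{-1/2}\qquad(0\le t\le t_1).$$

**Lemma 4.** *Suppose that on $[0,t_1]$ we have $N\ge0$, $N'\le-D^2$, $N(0)\lesssim\varepsilon^2$ and*
$$N\le C\big(M^2\langle t\rangle^{-1/2}+M\langle t\rangle^{1/4}D\big).$$
*Then $N\lesssim M^2\langle t\rangle^{-1/2}$, and $D$ is admissible.*

*Proof.* The bound on $N$ is clear for $t\le2$. Fix $t\ge2$. By (5), for $s\in[t/2,t]$,
$$N(s)\le C'M(t)^2t^{-1/2}+C'M(t)t^{1/4}D(s).$$
If $N(t)\le2C'M(t)^2t^{-1/2}$, we are done. Otherwise $N(s)\le2C'M(t)t^{1/4}D(s)$ throughout $[t/2,t]$. On that interval,
$$(1/N)'\ge D^2/N^2\gtrsim M(t)^{-2}t^{-1/2}.$$
Integrating gives the bound on $N$. Finally, $\int_t^{t_1}D^2\le N(t)$. ∎

Put $t_*=\max\{0,(t-1)/2\}$. Then $t-s\ge\langle t\rangle/2$ for $0\le s<t_*$, and $\langle s\rangle\ge\langle t\rangle/2$ for $s\ge t_*$.

**Lemma 5.** *Let $K$ be admissible, $t\le t_1$ and $\alpha\in\{\frac14,\frac38\}$. Then*
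$$\int_0^t\langle s\rangle^{-1/2}K\,ds\lesssim\varepsilon,\qquad\int_{t_*}^t(t-s)^{-\alpha}K\,ds\lesssim M(t)\langle t\rangle^{1/4-\alpha},\tag{7}$$
$$\int_0^t(t-s)^{-1/4}M(s)K(s)\,ds\lesssim\varepsilon M(t)\langle t\rangle^{1/4}.\tag{8}$$

*Proof.* Both parts of (7) follow from Cauchy–Schwarz. In the first, the range $2^j\le\langle s\rangle\le2^{j+1}$ contributes $O(\varepsilon2^{-j/4})$.

For $s<t_*$, the integrand in (8) is $\lesssim M(t)\langle t\rangle^{1/4}\langle s\rangle^{-1/2}K(s)$ by (5). For $s\ge t_*$, use $M(s)\le\varepsilon$. Now apply (7). ∎

## 3. Proof of Theorem 1

Take the solution from Lemma 3. Its datum is positive and radially decreasing. Indeed, on $1\le r\le2$ the logarithmic derivative of $1+(\lambda-1)\eta$ is $O(\varepsilon)$, while that of $W_\varepsilon$ is at most $-1/3$. Hence $\|u(t)\|_\infty=u(0,t)$. Define
$$m=\frac{\sqrt3}{u(0,t)},\qquad q_m=m-rW_m,\qquad z=ru+q_m,\qquad w=z-V.$$
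Since $u(0,t)=W_m(0)$, we have
$$z(0,t)=m,\qquad w(0,t)=m-M,\qquad z_r(0,t)=w_r(0,t)=0.$$
We can write $q_m(r)=mQ(r/m^2)$ with $Q(\rho)=1-\rho(\frac13+\rho^2)^{-1/2}$. Therefore
$$0\le q_m\lesssim\frac{m^5}{(m^2+r)^2},\qquad|\partial_mq_m|\lesssim\frac{m^4}{(m^2+r)^2}.\tag{9}$$
Since $|\lambda-1|\lesssim\varepsilon$ and $m(0)=\varepsilon/\lambda=\varepsilon+O(\varepsilon^2)$, this gives
$$w(r,0)=(\lambda-1)\eta\,rW_\varepsilon+(q_{m(0)}-q_\varepsilon)+(1-\psi)q_\varepsilon=O\big(\varepsilon^2(1+r)^{-2}\big).\tag{10}$$
By the local theory, $w\in C^1([0,T);H^2)$.

We argue by continuity. Suppose that on $[0,t_1]$, where $t_1<T$,
$$\|w\|_\infty\le M/2,\qquad\|w\|_2\le M\langle t\rangle^{1/4}.\tag{H}$$
By (10), both inequalities are strict at $t=0$. Under (H) we have $M/2\le m\le3M/2$ and $ru\le z\le3M/2$. Together with $u\le\sqrt3/m$, this gives
$$0<u,\ W_m\lesssim\frac{M}{M^2+r}.\tag{11}$$

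### Step 1. The dissipation controls the distance to the bubble

Fix $t$, and let $\varphi=z-m=r(u-W_m)$. Equation (1) says
$$\varphi_{rr}+a\varphi=ru_t,\qquad\varphi(0)=\varphi_r(0)=0,\qquad a=\sum_{j=0}^4u^jW_m^{4-j}.\tag{12}$$
By (11), $0\le a\lesssim M^4(M^2+r)^{-4}$. Hence $\int_0^\infty ra\,dr\lesssim1$. Also $\|ru_t\|_{L^2(dr)}\le D$.

We have $\varphi(r)=\int_0^r(r-\rho)(\rho u_t-a\varphi)\,d\rho$, so Cauchy–Schwarz gives
$$\frac{|\varphi(r)|}{r^{3/2}}\le D+\int_0^r\rho\,a(\rho)\,\frac{|\varphi(\rho)|}{\rho^{3/2}}\,d\rho.$$
Gronwall's inequality and (12) now yield
$$|\varphi|\lesssim Dr^{3/2},\qquad|a\varphi|\lesssim\frac{DM^3}{(M^2+r)^2},\qquad\|z_{rr}\|_2\lesssim D.\tag{13}$$

### Step 2. The dissipation decays

By (3), $e\le2\pi\|z_r\|_2^2$. Since $w_r(0,t)=0$, integration by parts gives $\|w_r\|_2^2\le\|w\|_2\|w_{rr}\|_2$. Using (6), (H) and (13), we obtain
$$e\lesssim\|z_r\|_2^2\lesssim\|V_r\|_2^2+\|w\|_2\big(\|z_{rr}\|_2+\|V_{rr}\|_2\big)\lesssim M^2\langle t\rangle^{-1/2}+M\langle t\rangle^{1/4}D.\tag{14}$$
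By Lemma 3 we may apply Lemma 4 with $N=e$. Thus $D$ is admissible.

### Step 3. The dissipation controls $m'$

The function $u_t$ solves $\partial_tu_t=\Delta u_t+5u^4u_t$, and $u^4\lesssim M(t)^{-4}$ on $[0,t]$. Put $t^-=t-M(t)^4$. The maximum principle gives
$$|u_t(t)|\lesssim e^{(t-s)\Delta}|u_t(s)|\qquad(\max\{0,t^-\}\le s\le t).\tag{15}$$

If $t^-\ge0$, the $L^2\to L^\infty$ heat estimate in $\mathbb R^3$ gives $|u_t(0,t)|\lesssim M(t)^{-3}D(t^-)$.

If $t^-<0$, then $|u_t(0,t)|\lesssim\|u_t(\cdot,0)\|_\infty\lesssim\varepsilon^{-4}$. Indeed, $u_t(\cdot,0)$ equals $(\lambda^5-\lambda)W_\varepsilon^5$ for $|x|\le1$ and is $O(\varepsilon)$ elsewhere.

Set $D=1/\varepsilon$ on $[-\varepsilon^4,0)$, which adds only $\varepsilon^2$ to $\int D^2$. Since $m'=-m^2u_t(0,t)/\sqrt3$, in both cases
$$M|m'|\lesssim K(t):=D(t)+D(t^-).\tag{16}$$
The map $t\mapsto t^-$ has derivative at least $1$, so $\int_t^{t_1}K^2\le4\int_{t^-}^{t_1}D^2$. As $t-t^-\le1$, Step 2 and (5) show that $K$ is admissible.

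### Step 4. Closing the estimates

We have $z_t=ru_t+m'\partial_mq_m$. By (12), $w$ solves the Neumann problem
$$w_t=w_{rr}+S,\qquad S=a\varphi+m'\partial_mq_m.$$
By (9), (13) and (16), $|S|\lesssim KM^3(M^2+r)^{-2}$. Hence $\|S\|_1\lesssim MK$ and $\|S\|_{4/3}\lesssim M^{1/2}K$. The one-dimensional heat estimates give
$$\|P_\tau S\|_2\lesssim\tau^{-1/4}MK,\qquad\|P_\tau S\|_\infty\lesssim K\min\{\tau^{-1/2}M,\ \tau^{-3/8}M^{1/2}\}.$$

We insert these bounds into Duhamel's formula
$$w(t)=P_tw(\cdot,0)+\int_0^tP_{t-s}S(s)\,ds.\tag{17}$$
By (10) and (5), the first term is $O(\varepsilon^2\langle t\rangle^{-1/4})=O(\varepsilon M\langle t\rangle^{1/4})$ in $L^2$. In $L^\infty$ it is $O(\varepsilon^2\langle t\rangle^{-1/2})=O(\varepsilon M)$.

The $L^2$ norm of the integral is bounded by (8). For its $L^\infty$ norm, (5) and (7) give
$$\|P_{t-s}S(s)\|_\infty\lesssim M(t)\langle s\rangle^{-1/2}K(s)\quad(s<t_*),\qquad\int_{t_*}^t\|P_{t-s}S(s)\|_\infty\,ds\lesssim M(t)^{3/2}.\tag{18}$$
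Using the first part of (7), we conclude that
$$\|w\|_\infty\lesssim\varepsilon^{1/2}M,\qquad\|w\|_2\lesssim\varepsilon M\langle t\rangle^{1/4}.$$

For small $\varepsilon$ this strictly improves (H). So (H) holds on $[0,T)$, and
$$\|u(t)\|_\infty=\frac{\sqrt3}{m(t)}=\big(1+O(\varepsilon^{1/2})\big)\frac{\sqrt3}{M(t)}.$$
In particular $T=\infty$. This proves global existence and the growth rate. It remains to read off the limits and the profile.

### Step 5. Proof of (a) and (c)

Let $\ell=\lim\sqrt{\pi t}\,M(t)=\varepsilon\int\psi\in(0,\infty]$. For fixed $s$ and $f\in L^1$, the formula for the heat kernel gives
$$\frac{P_{t-s}f}{M(t)}-\frac{\int f}{\ell}\,e^{-r^2/4t}\longrightarrow0\quad\text{uniformly in }r\text{ as }t\to\infty.\tag{19}$$
Divide (17) by $M(t)$. By (18), the integral over $[t_*,t]$ tends to $0$. By (18) and (7), dominated convergence applies to the integral over $[0,t_*]$.

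Hence $w/M-\beta e^{-r^2/4t}\to0$ uniformly, for some constant $\beta$. We have $|\beta|\le\frac12$ by (H), and $\beta=0$ if $\ell=\infty$. Taking $r=0$ gives (a) with $c=1+\beta$. Since $ru=V+w-q_m$ and $q_m\lesssim M^5$ for $r\ge1$, we also get (c).

### Step 6. Proof of (b)

Let $t\ge2$. We must bound $|\varphi|/(rW_m)$.

By (15), $D(t)\lesssim D(s)$ for $s\in[t^-,t]$. Averaging the square over this interval gives $D(t)\lesssim M^{-1}t^{-1/4}$. For $r\le M^2$ we have $W_m\gtrsim1/M$, so (b) follows there from (13).

Since $D$ is admissible, some $s\in[t/2,t]$ has $D(s)\lesssim M(t)t^{-3/4}$. By (14), $\|z_r(s)\|_2^2\lesssim M(t)^2t^{-1/2}$. Moreover,
$$\frac d{dt}\|z_r\|_2^2=-2\int z_{rr}(z_{rr}+S)\le\|S\|_2^2\lesssim K^2.$$
Hence $\|z_r(t)\|_2\lesssim Mt^{-1/4}$, and so $|\varphi|\lesssim Mr^{1/2}t^{-1/4}$. For $r\ge M^2$ we have $rW_m\gtrsim M$, so (b) follows there too. ∎

## 4. Nonradial data and codimension-one stability

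The proof of the main theorem is complete. This section shows that the same scheme gives the second theorem of [DMW].

Let $\gamma>1$, let $\psi=r^{1-\gamma}$ for $r\ge3$, and fix $\kappa>\max\{2,\gamma\}$. Let $X$ be the space of continuous functions $g$ on $\mathbb R^3$ with $g(0)=0$ and $\|g\|_X=\sup(1+|x|)^\kappa|g|<\infty$.

**Theorem 6.** *For small $\varepsilon$ there are $\delta>0$ and a Lipschitz function $\lambda(g)$ on $\{\|g\|_X<\delta\}$ with the following property. The solution with datum $U_{\lambda(g)}+g$ is positive and global, and $M(t)\|u(t)\|_\infty$ has a positive finite limit. Moreover, for suitable $m(t)$ and $\xi(t)$,*
$$\|\nabla(u-W_m(\cdot-\xi))\|_2+m\,\|u-W_m(\cdot-\xi)\|_\infty\to0.$$

Since $U_\lambda=U_1+(\lambda-1)\eta W_\varepsilon$, these data form a Lipschitz graph of codimension one in $U_1+(X\oplus\mathbb R\,\eta W_\varepsilon)$.

The perturbations in [DMW, Theorem 1.2] are $g=\bar v_0(x)|x|^{-\kappa_0}(1-\eta(|x|/t_0))$, with $\bar v_0$ bounded and continuous and $\kappa_0>\max\{\frac{\gamma+3}2,\gamma\}$. They are small in $X$ if we take $\kappa<\kappa_0$ and $t_0$ large. Further small, exponentially decaying perturbations are covered as well. So Theorem 6 contains that statement. The paper [DMW] also argues that the manifold is $C^1$ and discusses the motion of the centre. We do not prove those two refinements.

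### Tools

We use three classical facts. Put $Z_0=\partial_mW_m$ and $Z_j=\partial_jW_m$ for $j=1,2,3$.

* **Nondegeneracy** [BE]. The kernel of $\Delta+5W_m^4$ in $\dot H^1$ is spanned by $Z_0,\dots,Z_3$.
* **Nearest bubble** [BC]. A function $u$ sufficiently close in $\dot H^1$ to the set of bubbles has a unique nearest bubble $W_m(\cdot-\xi)$. By the implicit function theorem and scaling, $(m,\xi)$ is $C^1$ in $u$, and $|m/b-1|+|\xi|/b^2\lesssim\|\nabla(u-W_b)\|_2$ whenever the right side is small. The remainder $\phi=u(\xi+\cdot)-W_m$ satisfies
$$\int W_m^4Z_j\phi=0\qquad(0\le j\le3).\tag{20}$$
* **Interpolation on the half-line** [HLP, Theorem 259]. For $f\in H^2(0,\infty)$, $\|f'\|_2^2\le2\|f\|_2\|f''\|_2$.

The next lemma replaces Step 1.

**Lemma 7.** *Let $u=W_m+\phi$, where $\phi$ is small in $\dot H^1$, satisfies (20), and has $\Delta\phi\in L^2$. With $D=\|\Delta u+u^5\|_2$,*
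$$\|\Delta\phi\|_2\lesssim D,\qquad|\phi(y)|\lesssim D\,(m^2+|y|)^{1/2}.$$

*Proof.* Scale to $m=1$. Write $W=W_1$, $L=\Delta+5W^4$ and $[\phi]=\|\Delta\phi\|_2+|\phi(0)|$. By the Sobolev and Morrey inequalities, $[\phi]$ controls the $C^{1/2}$ seminorm of $\phi$. In particular $|\phi|\lesssim[\phi](1+|y|)^{1/2}$.

We claim that (20) implies $[\phi]\lesssim\|L\phi\|_2$. Otherwise there are $\phi_i$ satisfying (20) with $[\phi_i]=1$ and $\|L\phi_i\|_2\to0$. A subsequence converges locally uniformly to some $\phi_\infty=O((1+|y|)^{1/2})$. By dominated convergence, $W^4\phi_i\to W^4\phi_\infty$ in $L^2$, the limit satisfies (20), and $L\phi_\infty=0$.

The Newtonian potential of $5W^4\phi_\infty$ lies in $\dot H^1$ and vanishes at infinity. By Liouville's theorem it differs from $\phi_\infty$ by a constant. The spherical mean of $\phi_\infty$ is a regular radial solution, hence a multiple of $Z_0$, so this constant is zero. Nondegeneracy and (20) give $\phi_\infty=0$. Then $[\phi_i]\to0$, a contradiction.

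Finally, $|\Delta u+u^5-L\phi|\lesssim W^3\phi^2+|\phi|^5$. Using Agmon's inequality $\|\phi\|_\infty^2\lesssim\|\nabla\phi\|_2\|\Delta\phi\|_2$, the $L^2$ norm of the right side is at most
$$\|W^3\phi\|_3\|\phi\|_6+\|\phi\|_\infty^2\|\phi\|_6^3\lesssim\|\nabla\phi\|_2\,[\phi].$$
Absorbing this term gives $[\phi]\lesssim D$. ∎

### Proof of Theorem 6

**A. Choice of $\lambda$.** Fix $p\in(1,\frac32)$ with $p\kappa>3$ and $p(\gamma+1)>3$. Then $X\subset L^p\cap L^\infty$ and $\|\nabla U_\lambda\|_{L^p\cap L^2}\lesssim1$. For small $\delta$, all the data $U_\lambda+g$ are positive.

On a time interval depending only on $\varepsilon$, the difference $f=u-U_\lambda$ satisfies
$$|f_t-\Delta f|\le|\Delta U_\lambda+U_\lambda^5|+C_\varepsilon|f|.$$
Duhamel's formula gives $\|f(\sigma)\|_{L^p\cap H^1}\le C_\varepsilon(\sigma^{1/2}+\sigma^{-1/2}\delta)$. Choose $\sigma$, and then $\delta$, to make this at most $\varepsilon^2$. By smoothing, $f(\sigma)\in H^\infty$, and it depends continuously on $\lambda$.

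Such a perturbation does not affect (4), so the proof of Lemma 3 applies from time $\sigma$. Let $\lambda(g)$ be any value it provides. In parts B–E we take $\sigma$ as the origin of time. This is harmless because $M(t-\sigma)/M(t)\to1$.

**B. The solution stays near the bubbles.** Initially $\|\nabla(u-W_\varepsilon)\|_2\lesssim\varepsilon$. While $u$ is near the set of bubbles, use the nearest one to write
$$\tilde u(y,t)=u(\xi(t)+y,t)=W_{m(t)}(y)+\phi(y,t),\qquad n=\|\nabla\phi\|_2^2.$$
Differentiate (20) in time. After scaling to $m=1$, this gives a linear system for $(m',-\xi')$. Its matrix is the invertible Gram matrix $(\int W_1^4Z_iZ_j)$ plus $O(n^{1/2})$, and its right side is $O(D)$. Scaling back,
$$m|m'|+|\xi'|\lesssim D.\tag{21}$$

By (20) and Lemma 7,
$$n'=-2\int\Delta\phi\;u_t(\xi+y,t)\,dy\le C_1D^2.$$
Put $N=n+(C_1+1)e$. Since $0\le e\le n/2$, we have $n\le N\lesssim n$ and $N'\le-D^2$. Thus $n\lesssim\varepsilon^2$, and the decomposition persists on $[0,T)$.

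**C. The continuity argument.** A bar denotes the mean over the sphere $|y|=r$, and $f^\perp=f-\bar f$. Put
$$z=m+r\bar\phi,\qquad w=z-V,\qquad h=\phi^\perp,\qquad Y=\|w\|_2+\|h\|_2.$$
We have $|m(0)-\varepsilon|\lesssim\varepsilon^2$ and $|\xi(0)|\lesssim\varepsilon^3$. Hence $\tilde u(\cdot,0)-U_\lambda$ is $O(\varepsilon^2)$ in $L^p\cap L^2$. Since $p<\frac32$, Hölder's inequality gives $\|r\bar f\|_1\lesssim\|f/|y|\|_1\lesssim\|f\|_{L^p\cap L^2}$. Together with the computation (10), this yields
$$\|w(\cdot,0)\|_{L^1\cap L^2}+\|h(\cdot,0)\|_{L^{3/2}\cap L^2}\lesssim\varepsilon^2.\tag{22}$$

Assume that $Y\le\varepsilon^{1/2}M\langle t\rangle^{1/4}$ on $[0,t_1]$. We have $n=4\pi\|z_r\|_2^2+\|\nabla h\|_2^2$, and Lemma 7 gives $\|z_{rr}\|_2+\|\Delta h\|_2\lesssim D$. Interpolating as in (14),
$$N\lesssim n\lesssim\|V_r\|_2^2+Y\big(D+\|V_{rr}\|_2\big).$$
So Lemma 4 applies. It shows that $K:=D+M\langle t\rangle^{-3/4}$ is admissible and that
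$$n+\|w_r\|_2^2\lesssim M^2\langle t\rangle^{-1/2},\qquad\|w\|_2\|w_r\|_2+\|h\|_2\|\nabla h\|_2\lesssim\varepsilon^{1/2}M^2.\tag{23}$$
In particular $|m-M|=|w(0,t)|\lesssim\varepsilon^{1/4}M$.

Let $F=\tilde u^5-W_m^5$ and $k(r)=\overline{h\,\xi'\cdot y}$. The divergence theorem gives $r\,\overline{\xi'\cdot\nabla\tilde u}=k_r+k/r$. Also $w_r(0,t)=\phi(0,t)$. Therefore (17) holds with
$$S=r\bar F+m'\partial_mq_m-\phi(0,t)\delta_0+k/r+k_r,$$
where $\delta_0$ is the unit mass at $r=0$. The nonradial part solves
$$h_t=\Delta h+G^\perp,\qquad G=F+\xi'\cdot\nabla\tilde u.$$
We prove in part D that
$$\|P_\tau S\|_2+\|e^{\tau\Delta}G\|_2\lesssim\tau^{-1/4}MK.\tag{24}$$
The orthogonal projection $\perp$ commutes with $e^{\tau\Delta}$. So (22), (24) and (8) give $Y\lesssim\varepsilon M\langle t\rangle^{1/4}$. This improves the assumption on $Y$, so all these estimates hold on $[0,T)$.

**D. Proof of (24).** We have $|F|\lesssim W_m^4|\phi|+|\phi|^5$. Lemma 7, the inequalities of Hardy, Sobolev and Agmon, and (23) give
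$$\|F/|y|\|_1+\|F\|_{3/2}\lesssim mD+\|\phi\|_\infty n^2\lesssim MD+n^{9/4}D^{1/2}\lesssim MK.$$
This handles $F$, by the $L^{3/2}\to L^2$ heat estimate.

By (21), (23) and Hardy's inequality, $(\|k\|_2\|k_r\|_2)^{1/2}\lesssim MD$. Since $k(0)=0$, for every $R>0$ we have
$$\|k/r\|_1\le2R^{1/2}\|k_r\|_2+R^{-1/2}\|k\|_2.$$
Optimizing in $R$ gives $\|k/r\|_1\lesssim MD$. Using also (9), (21) and Lemma 7, we see that $S-k_r$ is a measure of total variation $\lesssim MK$. It therefore obeys (24).

For $f\in H^1(0,\infty)$, integration by parts and the bound $f(0)^2\le2\|f\|_2\|f'\|_2$ give
$$\|P_\tau f'\|_2\lesssim\min\big\{\|f'\|_2,\ \tau^{-1/2}\|f\|_2+\tau^{-1/4}|f(0)|\big\}\lesssim\tau^{-1/4}\big(\|f\|_2\|f'\|_2\big)^{1/2}.\tag{25}$$
This handles $k_r$.

By (21), it remains to show that $\|e^{\tau\Delta}\nabla\tilde u\|_2\lesssim\tau^{-1/4}M$. Write $\tilde u=h+v/r$, where $v=V+w-q_m$ vanishes at $r=0$. By (23),
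$$\|e^{\tau\Delta}\nabla h\|_2\lesssim\tau^{-1/4}\big(\|h\|_2\|\nabla h\|_2\big)^{1/2}\lesssim\tau^{-1/4}M.$$
The radial heat flow of $v/r$ is the Dirichlet flow of $v$, divided by $r$. Hence $\|\nabla e^{\tau\Delta}(v/r)\|_2=\sqrt{4\pi}\,\|P_\tau v_r\|_2$. This is also $\lesssim\tau^{-1/4}M$: use $\|(V-q_m)_r\|_1\le M+m$, and apply (25) and (23) to $w$. This proves (24).

**E. Global existence and the limit.** The equation for $u_t$ gives
$$(D^2)'\le-2\|\nabla u_t\|_2^2+Cm^{-4}D^2+C\|\phi\|_6^4\|u_t\|_6^2\le C'M^{-4}D^2.$$
So $D$, and with it $\|\phi\|_\infty\lesssim n^{1/4}D^{1/2}$, is bounded on bounded time intervals. Since $m\ge M/2$, it follows that $T=\infty$.

Averaging over $[t-M(t)^4,t]$ as in Step 6 gives $D\lesssim M^{-1}t^{-1/4}$ for $t\ge2$. Hence $\|\phi\|_\infty\lesssim t^{-1/4}$. With (23), this proves the convergence to a bubble, and $m\|u\|_\infty\to\sqrt3$.

To see that $m/M$ converges, fix $\theta>0$. Apply $P_{\theta t}$ to (17), evaluate at $r=0$, and divide by $M(t)$. By (24), $\|P_\tau S\|_\infty\lesssim\tau^{-1/2}MK$. So for $t\ge1$ the integrand is dominated by $C\theta^{-1/2}\langle s\rangle^{-1/2}K(s)$. It converges for each $s$, because (19) holds for finite measures and $\|P_\tau k_r\|_\infty=O(\tau^{-3/4})$.

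Thus $(P_{\theta t}w(t))(0)/M(t)$ has a limit $\beta$, independent of $\theta$. By (23),
$$|w(0,t)-(P_{\theta t}w(t))(0)|\lesssim(\theta t)^{1/4}\|w_r\|_2\lesssim\theta^{1/4}M.$$
Letting $\theta\to0$ gives $m/M\to1+\beta>0$.

**F. Lipschitz dependence.** Return to the original time. Let $u_1,u_2$ be the solutions for $g_1,g_2$, and suppose $\lambda_1=\lambda(g_1)<\lambda_2=\lambda(g_2)$. With $\theta=1-\lambda_1/\lambda_2$,
$$u_1(\cdot,0)-(1-\theta)u_2(\cdot,0)=\theta\big((\psi-\eta)W_\varepsilon+g_2\big)+g_1-g_2.$$
For small $\varepsilon$ and $\delta$, we have $(\psi-\eta)W_\varepsilon+g_2\le W_1/4$.

Suppose that $|g_1-g_2|\le\theta W_1/4$ everywhere. Then at $t=0$,
$$u_1\le(1-\theta)u_2+\theta W_1/2.$$
The right side is a supersolution, by convexity of $u^5$ on $[0,\infty)$. So the inequality holds for all $t$. Both $\|u_i(t)\|_6$ tend to $\|W_1\|_6$, which yields the contradiction $1\le1-\theta/2$.

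Therefore
$$\lambda_2-\lambda_1\le2\theta\le8\,\|(g_1-g_2)/W_1\|_\infty\lesssim\|g_1-g_2\|_X.\qquad∎$$
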